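# A short proof of the joint limit of the extremal process and the running minimum of branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Song and Yang proved that the extremal process of branching Brownian motion converges to a decorated Poisson point process when each particle is marked by the running minimum of its drifted path. We deduce their theorem, at full strength, from the classical unmarked limit theorems and one first-moment estimate. The same estimate also constructs the limiting intensity measure. The proof uses no stopping lines, spine decomposition, thinning, genealogical or path-localisation theorem, or sharp tail bound for the maximum.

## 1. Introduction

### 1.1 Setting

Consider a branching Brownian motion (BBM) started from one particle at $0$. The branching rate is $1$, and the offspring number $L$ satisfies $L\ge1$, $\mathbb EL=2$ and $\mathbb EL^2<\infty$. Let $N_t$ be the finite set of particles alive at time $t$. For $u\in N_t$ and $r\le t$, let $X_u(r)$ be the position at time $r$ of $u$ or its ancestor. Write $u\succeq v$ if $u$ equals $v$ or descends from $v$. Let $\mathcal F_t$ be generated by the tree and the paths up to time $t$. Put

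$$
M_t=\max_{u\in N_t}X_u(t),\qquad m_t=\sqrt2\,t-\frac3{2\sqrt2}\log(t\vee1),\qquad \mathcal E_t=\sum_{u\in N_t}\delta_{X_u(t)-m_t},
$$

$$
\zeta_u(t)=(\sqrt2t-X_u(t))e^{\sqrt2X_u(t)-2t},\qquad Z_t=\sum_{u\in N_t}\zeta_u(t),\qquad W_t=\sum_{u\in N_t}e^{\sqrt2X_u(t)-2t}.
$$

We write $\nu(f)=\int f\,d\nu$. Point measures carry the vague topology, and $C_c^+$ denotes the nonnegative continuous functions with compact support.

We take three classical facts as given. None of them involves a barrier or the ancestral paths.

**(F1)** (Lalley–Sellke [10]; Kyprianou [9, Theorems 1 and 3].) Almost surely, $W_t\to0$ and $Z_t\to Z_\infty\in(0,\infty)$.

**(F2)** (Bramson [6]; Lalley–Sellke [10]; Kyprianou [9].) There is $C_*>0$ such that $\mathbb P(M_t\le m_t+y)\to\mathbb E\exp(-C_*Z_\infty e^{-\sqrt2y})$ for every $y$. We use only the resulting tightness of $M_t-m_t$ from above.

**(F3)** (Aïdékon–Berestycki–Brunet–Shi [1]; Arguin–Bovier–Kistler [4, Theorem 2.1], which covers our offspring laws.) $\mathcal E_t$ converges in law to $\sum_{i,j}\delta_{p_i+d^i_j}$. Given $Z_\infty$, the points $p_i$ form a Poisson process of intensity $\sqrt2C_*Z_\infty e^{-\sqrt2y}dy$. The decorations $\sum_j\delta_{d^i_j}$ are i.i.d. and independent of $(Z_\infty,(p_i))$, with law

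$$
\mathcal D=\lim_{t\to\infty}\mathbb P\Big(\sum_{u\in N_t}\delta_{X_u(t)-M_t}\in\cdot\ \Big|\ M_t\ge\sqrt2t\Big).
$$

In particular, the largest atom of a decoration is $0$.

We also use the branching property and the fixed-time many-to-one formula. For a standard Brownian motion $B$ and measurable $F\ge0$, this formula is

$$
\mathbb E\sum_{v\in N_s}F(X_v(r),r\le s)=e^s\,\mathbb EF(B_r,r\le s).
$$

For $\varphi\in C_c^+(\mathbb R)$ and $\sum_j\delta_{d_j}$ of law $\mathcal D$, set

$$
\Lambda(\varphi)=\int_{\mathbb R}\mathbb E\Big[1-e^{-\sum_j\varphi(y+d_j)}\Big]\sqrt2C_*e^{-\sqrt2y}\,dy .
$$

The limit in (F3) has Laplace functional $\mathbb Ee^{-\Lambda(\varphi)Z_\infty}$. A change of variables gives $\Lambda(\varphi(\cdot+a))=e^{\sqrt2a}\Lambda(\varphi)$. Since $\max_jd_j=0$,

$$
0<\Lambda(\varphi)\le C_*e^{\sqrt2A}\qquad\text{if }\varphi\not\equiv0\text{ and }\operatorname{supp}\varphi\subset[-A,A]. \tag{1}
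$$

### 1.2 The theorem

Fix any real $\rho<\sqrt2$. For $u\in N_t$ and $s\le t$, define

$$
G_u(s)=-\inf_{r\le s}\,(X_u(r)-\rho r),\qquad \Xi_t=\sum_{u\in N_t}\delta_{(X_u(t)-m_t,\;G_u(t))}.
$$

The mark $G_u(s)$ is nonnegative and nondecreasing in $s$.

**Theorem** (Ren–Song–Yang [12]).

**(a)** *Almost surely, the limit*

$$
Z^{-\rho}(x)=\lim_{s\to\infty}\lim_{t\to\infty}\sum_{u\in N_t}\zeta_u(t)\mathbf 1_{\{G_u(s)<x\}}
$$

*exists for every $x>0$, and there is a unique measure $\mu$ on $(0,\infty)$ with $\mu((0,x))=Z^{-\rho}(x)$ for every $x>0$. This measure is purely atomic and has total mass $Z_\infty$.*

**(b)** *As $t\to\infty$, the point process $\Xi_t$ on $\mathbb R\times[0,\infty)$ converges in law to*

$$
\Xi=\sum_{i,j}\delta_{(p_i+d^i_j,\;z_i)} .
$$

*Given $\mu$, the points $(p_i,z_i)$ form a Poisson process of intensity $\sqrt2C_*e^{-\sqrt2y}dy\otimes\mu(dz)$. The decorations are i.i.d. with law $\mathcal D$, independent of $\mu$ and of these points.*

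*More precisely, let $f:\mathbb R\times[0,\infty)\to[0,\infty)$ be Borel, continuous in its first variable, and zero outside $[-A,A]\times[0,\infty)$ for some $A>0$. Then*

$$
\lim_{t\to\infty}\mathbb Ee^{-\Xi_t(f)}=\mathbb E\exp\Big(-\int\Lambda(f(\cdot,z))\,\mu(dz)\Big). \tag{2}
$$

The convergence in (b) is the main result of [12], Theorem 1.2 there, where $\mu$ is written $dZ^{-\rho}$. Part (a) comes from Propositions 1.1 and 1.3(i) of [12]. It is needed to state (b), so we prove it too.

### 1.3 Previous work

Yang and Zhu [13] treated a single absorbing barrier. They switched the barrier off after a fixed time and applied the classical theorem to the subtrees.

Bovier and Hartung [5] proved convergence with a mark recording the location of a particle in the tree. For branching random walks, Mallein [11] showed that convergence with such genealogical marks follows from the unmarked convergence and the branching property. These results do not suffice here, because $G_u(t)$ depends on the whole path of $u$.

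The only previous proof of the theorem that I know is the one in [12]. It follows the scheme of [5]. The table compares it with the present proof.

| Step | In [12] | Here |
|---|---|---|
| Tail of $M_t$ | Sharp bound quoted from [3] | A rough bound, proved from tightness (Lemma 1) |
| Marks of extremal particles stop changing | Case splits in space and time, a stopping-line many-to-one formula, first-passage densities | One union bound at deterministic times (Lemma 2) |
| Identifying the limit | Thinning to local maxima, Poisson convergence from travelling-wave asymptotics, then reattaching clusters using the genealogy theorem of [2] and the cluster convergence of [1] | (F3) applied to finitely many subtrees (Lemma 3) |
| The measure $\mu$ | Truncated martingales and a Bessel-3 spine | A direct consequence of Lemmas 2 and 3 |

### 1.4 What is new

The contribution is the proof, which rests on two observations.

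1. It is enough to know that $\mathbb P(M_t\ge m_t+y)\le Ke^{-\lambda y}$ with $\lambda$ slightly *below* $\sqrt2$. This bound is purely exponential and holds for all $t\ge0$ and all real $y$. It therefore handles all times and positions in one computation.
2. The convergence of the intensity measures needs no estimate of its own. The Laplace functional transfers the estimate from the particles to the derivative-martingale mass.

As a by-product, (2) needs neither continuity nor compact support in the mark. The results on killed BBM then follow by substitution.

Two ideas are borrowed. Lemma 1 is weaker than known bounds [6, 3], and its proof adapts the way Ding [7, §2.2] derives a right tail from tightness for the Gaussian free field. Lemma 3 is the subtree argument of [11] and [13], which goes back to the conditioning in [10]. Both lemmas are proved in full below.

## 2. The marks of extremal particles stop changing

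For $0\le s\le t$ we have $(t-s)\vee1\le t\vee1\le(1+s)((t-s)\vee1)$. Hence

$$
\sqrt2s-\frac3{2\sqrt2}\log(1+s)\le m_t-m_{t-s}\le\sqrt2s. \tag{3}
$$

Let

$$
q(y)=\sup_{t\ge0}\mathbb P(M_t\ge m_t+y).
$$

This function is nonincreasing. It tends to $0$ as $y\to\infty$, by (F2) and because $\sup_{t\le T}(M_t-m_t)<\infty$ almost surely for each $T$.

**Lemma 1.** *For each $\lambda\in(0,\sqrt2)$ there is $K<\infty$ such that $q(y)\le Ke^{-\lambda y}$ for all $y\in\mathbb R$.*

*Proof.* For $r>0$, let $J=\#\{v\in N_r:X_v(r)\ge\lambda r\}$ and $h=(\sqrt2-\lambda)r$. By the many-to-one formula,

$$
e^{-\lambda h}\,\mathbb EJ=e^{r-\lambda h}\,\mathbb P(B_r\ge\lambda r)=e^{(\sqrt2-\lambda)^2r/2+o(r)}\qquad(r\to\infty).
$$

So we can fix $r$ with $\mathbb EJ>e^{\lambda h}$. Let $\psi(p)=1-\mathbb E(1-p)^J$. Since $\psi(p)/p\to\mathbb EJ$ as $p\downarrow0$, there is $y_0$ such that $\psi(p)\ge e^{\lambda h}p$ for $0\le p\le q(y_0)$.

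Let $y\ge y_0$ and $t\ge0$, and put $p=\mathbb P(M_t\ge m_t+y+h)\le q(y_0)$. Given $\mathcal F_r$, each of the $J$ particles, independently with probability $p$, has a descendant at time $r+t$ displaced from it by at least $m_t+y+h$. By (3), the position of such a descendant is at least

$$
\lambda r+m_t+y+h=m_t+\sqrt2r+y\ge m_{t+r}+y.
$$

Therefore $q(y)\ge\psi(p)\ge e^{\lambda h}p$. Taking the supremum over $t$ gives

$$
q(y+h)\le e^{-\lambda h}q(y)\qquad(y\ge y_0).
$$

Since $q$ is nonincreasing and at most $1$, iteration yields $q(y)\le e^{-\lambda(y-y_0-h)}$ for all real $y$. ∎

For $A>0$ and integers $n\ge1$, define

$$
\varepsilon_n(A)=\sup_{t\ge n}\ \mathbb P\big(\exists u\in N_t:\ X_u(t)\ge m_t-A,\ G_u(t)>G_u(n)\big). \tag{4}
$$

**Lemma 2.** *For each $A>0$, $\varepsilon_n(A)$ decays exponentially in $n$.*

*Proof.* Choose $\lambda\in(0,\sqrt2)$ so close to $\sqrt2$ that

$$
a:=\lambda-\rho\ >\ b:=\sqrt2-\lambda\ >\ 0.
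$$

If $G_u(t)>G_u(n)\ge0$, then $X_u(r)<\rho r$ for some $r\in[n,t]$. Cover $[n,t]$ by the intervals $[k,s]$, where $k$ is an integer with $n\le k\le t$ and $s=(k+1)\wedge t$. Let $H_k$ be the set of paths $\omega$ such that $\omega(r)\le\rho r$ for some $r\in[k,s]$. The probability in (4) is at most $\sum_kP_k$, where

$$
P_k=\mathbb P(\exists u\in N_t:\ X_u(t)\ge m_t-A,\ X_u\in H_k).
$$

Whether $X_u\in H_k$ depends only on the ancestor of $u$ at time $s$. A union bound over these ancestors and the branching property give the first line below.

$$
\begin{aligned}
P_k&\le\mathbb E\sum_{v\in N_s}\mathbf 1_{\{X_v\in H_k\}}\;q\big(m_t-m_{t-s}-A-X_v(s)\big)\\
&\le Ke^{\lambda A}(1+s)^{3/2}\,e^{s-\sqrt2\lambda s}\;\mathbb E\big[e^{\lambda B_s}\mathbf 1_{\{B\in H_k\}}\big]\\
&=Ke^{\lambda A}(1+s)^{3/2}\,e^{b^2s/2}\;\mathbb P\big(\exists r\in[k,s]:\ B_r\le-ar\big).
\end{aligned}
$$

The second line uses Lemma 1, (3) and the many-to-one formula. The third uses the Cameron–Martin formula, which replaces $B_r$ by $B_r+\lambda r$, and the identity $1-\sqrt2\lambda+\lambda^2/2=b^2/2$.

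On the last event, the positive mean-one martingale $e^{-aB_r-a^2r/2}$ reaches $e^{a^2k/2}$. By Doob's inequality this has probability at most $e^{-a^2k/2}$. Since $s\le k+1$,

$$
\varepsilon_n(A)\le Ke^{\lambda A+b^2/2}\sum_{k\ge n}(k+2)^{3/2}e^{-(a^2-b^2)k/2}.
$$

As $a>b>0$, the lemma follows. ∎

## 3. Marks fixed at a finite time

Give each particle $v$ the weight

$$
Y_v=\lim_{t\to\infty}\sum_{u\in N_t,\ u\succeq v}\zeta_u(t).
$$

To see that this limit exists, fix $s$. The subtrees of the particles $v\in N_s$, recentred at $(s,X_v(s))$, are independent BBMs given $\mathcal F_s$. Denote their martingales and extremal processes by $Z^v$, $W^v$ and $\mathcal E^v$. The sum defining $Y_v$ equals

$$
e^{\sqrt2X_v(s)-2s}\Big(Z^v_{t-s}+(\sqrt2s-X_v(s))W^v_{t-s}\Big).
$$

By (F1), almost surely,

$$
Y_v=e^{\sqrt2X_v(s)-2s}Z^v_\infty\in(0,\infty)\qquad(v\in N_s). \tag{5}
$$

Every particle is alive at some rational time, so almost surely all the weights exist simultaneously. By their definition they are additive: for all $s\le s'$ and $v\in N_s$,

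$$
Y_v=\sum_{w\in N_{s'},\ w\succeq v}Y_w,\qquad\qquad\sum_{w\in N_s}Y_w=Z_\infty. \tag{6}
$$

**Lemma 3.** *Fix $s\ge0$. For each $v\in N_s$, let $\varphi_v\in C_c^+(\mathbb R)$ be chosen in an $\mathcal F_s$-measurable way. Then*

$$
\lim_{t\to\infty}\mathbb E\exp\Big(-\sum_{v\in N_s}\ \sum_{u\in N_t,\,u\succeq v}\varphi_v(X_u(t)-m_t)\Big)=\mathbb E\exp\Big(-\sum_{v\in N_s}\Lambda(\varphi_v)Y_v\Big).
$$

*Proof.* Condition on $\mathcal F_s$. The inner sum equals $\mathcal E^v_{t-s}\big(\varphi_v(\cdot+a_v(t))\big)$, where

$$
a_v(t)=X_v(s)+m_{t-s}-m_t\longrightarrow X_v(s)-\sqrt2s .
$$

The map $(\nu,a)\mapsto\nu(\varphi_v(\cdot+a))$ is jointly continuous, and the finitely many subtrees are independent. By (F3) and the shift rule for $\Lambda$, the conditional expectation therefore converges to

$$
\prod_{v\in N_s}\mathbb E\Big[\exp\Big(-\Lambda(\varphi_v)\,e^{\sqrt2X_v(s)-2s}Z^v_\infty\Big)\ \Big|\ \mathcal F_s\Big].
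$$

By (5) and independence, this equals $\mathbb E[\exp(-\sum_v\Lambda(\varphi_v)Y_v)\mid\mathcal F_s]$. Take expectations and use bounded convergence. ∎

## 4. Proof of the theorem

Let

$$
\mu_s=\sum_{v\in N_s}Y_v\,\delta_{G_v(s)}.
$$

**Part (a).** For an integer $n\ge1$ and real $s\ge n$, let

$$
R_{n,s}=\sum_{v\in N_s}Y_v\mathbf 1_{\{G_v(s)>G_v(n)\}}
$$

be the mass whose mark changes between times $n$ and $s$. By (6) and the monotonicity of the marks, $R_{n,s}$ increases with $s$ to a limit $R_n\le Z_\infty$. Also by (6), $\mu_n=\sum_{v\in N_s}Y_v\delta_{G_v(n)}$. Hence, in total variation norm,

$$
\sup_{s\ge n}\|\mu_s-\mu_n\|\le2R_n. \tag{7}
$$

Fix a nonzero $\varphi\in C_c^+(\mathbb R)$ supported in $[-1,1]$. Apply Lemma 3 at time $s$ with $\varphi_v=\varphi\,\mathbf 1_{\{G_v(s)>G_v(n)\}}$. The double sum in that lemma vanishes outside the event in (4) with $A=1$, so

$$
\mathbb E\big[1-e^{-\Lambda(\varphi)R_{n,s}}\big]\le\varepsilon_n(1).
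$$

Let $s\to\infty$ and sum over $n$. By Lemma 2,

$$
\mathbb E\sum_{n\ge1}\big(1-e^{-\Lambda(\varphi)R_n}\big)<\infty.
$$

Since $\Lambda(\varphi)>0$ by (1), it follows that $R_n\to0$ almost surely. By (7), $\mu_s$ converges almost surely in total variation to a finite measure $\mu$.

Each $\mu_n$ has finite support and mass $Z_\infty$. It has no atom at $0$, because the Brownian path of the initial particle goes below the line $r\mapsto\rho r$ at arbitrarily small times. Thus $\mu$ is purely atomic, has mass $Z_\infty$, and is carried by $(0,\infty)$.

Finally, the definition of the weights gives, for all $x>0$ simultaneously,

$$
\lim_{t\to\infty}\sum_{u\in N_t}\zeta_u(t)\mathbf 1_{\{G_u(s)<x\}}=\mu_s([0,x))\ \xrightarrow[s\to\infty]{}\ \mu((0,x)).
$$

These values determine $\mu$, which proves (a).

**Part (b).** Let $f$ and $A$ be as in the statement, and put $g(z)=\Lambda(f(\cdot,z))$. This function is Borel by Fubini's theorem and bounded by (1). For $t\ge n$, freeze the marks at time $n$:

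$$
\Xi_t^n=\sum_{u\in N_t}\delta_{(X_u(t)-m_t,\;G_u(n))}.
$$

Lemma 3, with $s=n$ and $\varphi_v=f(\cdot,G_v(n))$, gives $\mathbb Ee^{-\Xi^n_t(f)}\to\mathbb Ee^{-\mu_n(g)}$. Outside the event in (4) we have $\Xi_t(f)=\Xi_t^n(f)$. Therefore

$$
\limsup_{t\to\infty}\big|\mathbb Ee^{-\Xi_t(f)}-\mathbb Ee^{-\mu_n(g)}\big|\le\varepsilon_n(A).
$$

Let $n\to\infty$. Lemma 2 gives $\varepsilon_n(A)\to0$, and convergence in total variation gives $\mu_n(g)\to\mu(g)$ almost surely. Bounded convergence now proves (2).

The process $\Xi$ is locally finite. Indeed, $\mu$ is finite, so only finitely many $p_i$ exceed any given level, and each decoration is a locally finite measure on $(-\infty,0]$. By the exponential formula for Poisson processes, the right side of (2) is $\mathbb Ee^{-\Xi(f)}$.

Every $f\in C_c^+(\mathbb R\times[0,\infty))$ is allowed in (2). Convergence of Laplace functionals on this class is equivalent to convergence in law for the vague topology [8, Theorem 4.11]. This proves (b). ∎

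## 5. Killed BBM

In BBM with drift $-\rho$ killed at $-x$, a particle $u\in N_t$ survives exactly when $G_u(t)<x$. Taking $f(y,z)=\varphi(y)\mathbf 1_{\{z<x\}}$ in (2), with $\varphi\in C_c^+(\mathbb R)$, gives

$$
\lim_{t\to\infty}\mathbb E\exp\Big(-\sum_{u\in N_t:\ G_u(t)<x}\varphi(X_u(t)-m_t)\Big)=\mathbb Ee^{-\Lambda(\varphi)Z^{-\rho}(x)}.
$$

So the killed extremal process converges to the process in (F3) with $Z^{-\rho}(x)$ in place of $Z_\infty$. By part (a), $Z^{-\rho}(x)\uparrow Z_\infty$ as $x\to\infty$. Letting first $t\to\infty$ and then $x\to\infty$ therefore gives the limiting extremal process of unkilled BBM. This recovers both parts of [12, Corollary 1.4].
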